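\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sub}{\par\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\St}{\mathrm{St}}
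\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ol}{\overline}

\title{The problem of Kudla and Rallis for all smooth compactifications of a split $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a smooth projective $G\times G$-equivariant compactification of a split reductive $p$-adic group $G$. If $G$ is classical and $X$ is a Grassmannian of maximal isotropic subspaces, the sections of a line bundle on $X$ form a degenerate principal series. Kudla and Rallis conjectured, and Droschl proved, that each $\pi\otimes\pi^\vee$ occurs exactly once as its quotient. We treat the same problem for all $G$ and $X$. We resolve the space of sections by representations induced from reductive monoids, and thereby express the multiplicity of every irreducible representation through its Jacquet modules. For semisimple $G$ we deduce that multiplicity one holds for all line bundles if and only if $X$ is a product of projective spaces of matrices, Lagrangian Grassmannians and orthogonal Grassmannians compactifying odd special orthogonal groups. We also prove a multiplicity one theorem for $G_2$: on the double Cayley Grassmannian it holds exactly when the character defining the line bundle is not of order two.
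\end{abstract}
\textbf{Keywords:} Multiplicity one, Doubling method, Group compactifications, $p$-adic groups

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic $0$ and $G$ a split connected reductive group over $F$. A \emph{compactification} of $G$ will be a smooth projective variety $X$ which contains $G$ as a dense open subset, and to which the action of $G\times G$ by translations extends. Let $D_v$ be the irreducible components of $X\smallsetminus G$. A family $c=(c_v)$ of characters of $F^\times$, not necessarily unitary, determines an equivariant line bundle on $X(F)$. Its space of sections $S(X,c)$ consists of the functions on $G(F)$ whose growth towards $D_v$ is prescribed by $c_v$, see \S\ref{S:bundles}. For an irreducible smooth representation $\pi$ of $G(F)$ we put
\[
m(X,c,\pi)=\dim_\C\Hom_{G\times G}(S(X,c),\pi\otimes\pi^\vee).
\]
This is the space in which the zeta integrals of matrix coefficients of $\pi$ lie, and it is never zero (Proposition \ref{P:exist}). We refer to \cite{Li} for the general framework of zeta integrals on equivariant embeddings.

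The first example is the doubling method. Let $V$ be a symplectic or quadratic space with isometry group $G(V)$, and let $V^-$ be $V$ with the opposite form. Taking graphs embeds $G(V)$ in the variety of maximal isotropic subspaces of $V\oplus V^-$. We obtain a compactification $\LG_n$ of $\Sp_{2n}$ and, after passing to a connected component, a compactification $\OG_n$ of $\SO_{2n+1}$. The spaces of sections are the degenerate principal series $I(\chi,s)$ of $G(V\oplus V^-)$, induced from the character $\chi|\det|^s$ of the Siegel parabolic. Kudla and Rallis \cite{KR} conjectured the following statement. They showed that it implies the conservation relation for the theta correspondence, which was first established by Sun and Zhu \cite{SZ}.

\begin{itheorem}[Droschl, {\cite[Theorem 5.2.1]{Dr}}]\label{T:Dr}
For every unitary character $\chi$, every $s\in\C$ and every irreducible representation $\pi$ of $G(V)$, the space $\Hom_{G(V)\times G(V)}(I(\chi,s),\pi\otimes\chi\pi^\vee)$ is one-dimensional.
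\end{itheorem}

The second example is the Godement--Jacquet integral, which gives rise to the compactification $\PP(\Mat_n)$ of $\PGL_n$. There the corresponding statement is part of Howe duality in type II.

\begin{itheorem}[M\'inguez, {\cite[Th\'eor\`eme 1]{Mi}}]\label{T:Mi}
For every irreducible representation $\pi$ of $\GL_n(F)$, the space $\Hom_{\GL_n\times\GL_n}(S(\Mat_n(F)),\pi\otimes\pi^\vee)$ is one-dimensional.
\end{itheorem}

One would like to know whether these theorems are instances of a general principle, and what takes their place for other groups. Our first result says that the two constructions are characterized by multiplicity one.

\begin{itheorem}\label{T:class}
Let $X$ be a compactification of a split semisimple group $G$. The following are equivalent.
\begin{enumerate}
\item $m(X,c,\pi)=1$ for all $c$ and all irreducible $\pi$.
\item $(G,X)$ is isomorphic to a product of pairs of the form
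\[
(\PGL_n,\PP(\Mat_n)),\qquad(\Sp_{2n},\LG_n),\qquad(\SO_{2n+1},\OG_n).
\]
\end{enumerate}
\end{itheorem}

No exceptional group appears in this list, but $G_2$ misses it by only finitely many line bundles. It has a unique compactification of Picard number one \cite{Ru}, the \emph{double Cayley Grassmannian} of \cite{Ma}. Its boundary is irreducible, so that $c$ is a single character.

\begin{itheorem}\label{T:G2}
Let $X$ be the double Cayley Grassmannian. Then $m(X,c,\pi)=1$ for all irreducible representations $\pi$ of $G_2(F)$ if and only if $c$ is not of order two.
\end{itheorem}

This variety is not homogeneous under any larger group. A doubling integral for $G_2$ of a different kind, built from an Eisenstein series on $E_8$, is due to Ginzburg and Hundley \cite{GH}.

We now describe the proofs. The $G\times G$-orbits filter $S(X,c)$, and the functionals on each subquotient are easy to compute. The difficulty is to decide which of them extend over the smaller orbits. In \cite{Dr} this is done by a second filtration, on the Jacquet modules of $I(\chi,s)$, which exhibits spaces of matrices and brings Theorem \ref{T:Mi} into play. Our main tool settles the extension problem for every $X$. The closure in $X$ of a maximal split torus $T$ is a toric variety, and the orbits of $X$ correspond to the dominant cones of its fan $\Sigma$. To a chain $\kappa$ of dominant cones we attach a standard parabolic subgroup $P_\kappa$ and a smooth affine embedding $Z_\kappa$ of its Levi subgroup, that is, a smooth reductive monoid.

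\begin{itheorem}\label{T:res}
Let $n$ be the rank of $G$. There is an exact sequence of representations of $G\times G$
\[
0\to C_n\to\cdots\to C_0\to S(X,c)\to0,\qquad
C_k=\bigoplus_{\kappa=(\sigma_0<\dots<\sigma_k)}i_{\ol P_\kappa\times P_\kappa}S(Z_\kappa,c).
\]
\end{itheorem}

Thus a functional on $S(X,c)$ is the same as a compatible family of functionals on monoids, with values in Jacquet modules. The differentials come from restricting to open charts and applying second adjointness. For homogeneous spaces this is a known way to construct the Bernstein maps of \cite{BK,SV}, see \cite[\S7]{De}, and a complex built from the boundary of the wonderful compactification is used in \cite{BBK} to study duality. What we add is that the construction extends across the boundary and gives a resolution.

Suppose that $X$ is \emph{toroidal}, meaning that each cone of $\Sigma$ lies in a Weyl chamber. The wonderful compactification is an example. Then the answer becomes a finite system of linear equations. For each generator $v$ of a dominant cone $\sigma$ we define in \S\ref{S:toroidal} an explicit operator $\ell_v$ on the Jacquet module $r_\sigma\pi=r_{P_\sigma}\pi$.

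\begin{itheorem}\label{T:tor}
Let $X$ be toroidal and let $\pi,\pi'$ be of finite length. Then $\Hom_{G\times G}(S(X,c),\pi\otimes\pi'^\vee)$ is isomorphic to the space of families of intertwining operators $A_\sigma\colon r_\sigma\pi'\to r_\sigma\pi$, indexed by the dominant cones, such that
\[
\ell_vA_\sigma=r(A_{\sigma\smallsetminus v})
\]
for all $\sigma$ and all generators $v$ of $\sigma$. Here $\sigma\smallsetminus v$ is the face spanned by the other generators, and $r$ is the Jacquet functor between the two Levi subgroups.
\end{itheorem}

For an irreducible principal series with regular inducing character the system can be solved, and on every $X$ the multiplicity is the number of maximal cones in a subfan of $\Sigma$ (Proposition \ref{P:count}). It reaches $k!$ on the wonderful compactification of $\PGL_{2k}$. This count gives the implication $(1)\Rightarrow(2)$ of Theorem \ref{T:class}. Theorem \ref{T:G2} follows from Theorem \ref{T:tor} on the complement of the closed orbit, together with a study of the monoid $\Mat_2$ at the closed orbit.

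We close with the limits of these results. The implication $(2)\Rightarrow(1)$ of Theorem \ref{T:class} is deduced from Theorems \ref{T:Dr} and \ref{T:Mi}, which we do not reprove. For non-toroidal $X$ and general $\pi$, Theorem \ref{T:res} reduces the multiplicity to monoids but does not give a closed formula. Non-split groups, disconnected groups and singular compactifications are not considered.

\section{Preliminaries}

We write $\OO$ for the ring of integers of $F$, $\varpi$ for a uniformizer, $\nu$ for the absolute value and $q=\nu(\varpi)^{-1}$. Representations are smooth and complex. We often denote a variety and its set of $F$-points by the same letter. Fix a Borel subgroup $B\supset T$. Let $W$ be the Weyl group and $\Lambda$ the cocharacter lattice of $T$. A standard parabolic subgroup is written $P=LU$, and its opposite $\ol P=L\ol U$. We denote normalized induction and the normalized Jacquet functor by $i_P$ and $r_P$, and put $I(\chi)=i_B\chi$. The group $G\times G$ acts on functions by $((g_1,g_2)f)(x)=f(g_1^{-1}xg_2)$, and $S(\cdot)$ denotes locally constant functions of compact support.

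\sub
We need second adjointness in the following precise form \cite{Be,BK}. Let $Q$ be a parabolic subgroup of a reductive group $H$, with Levi subgroup $M$, and let $A$ be a representation of $M$. The functions supported on the open $Q$-orbit give an embedding $A\to r_Qi_{\ol Q}A$. Applying $r_Q$ and composing with this embedding is a bijection
\begin{equation}\label{E:adj}
\Hom_H(i_{\ol Q}A,\Pi)\xrightarrow{\ \sim\ }\Hom_M(A,r_Q\Pi).
\end{equation}
Both functors are exact, so the same holds for $\Ext^i$. We will take $H=G\times G$ and $Q=P\times\ol P$.

For $V,V'$ of finite length we view $V\otimes V'^\vee$ as a space of operators from $V'$ to $V$. Casselman's pairing identifies $r_{P\times\ol P}(V\otimes V'^\vee)$ with $r_PV\otimes(r_PV')^\vee$. Fix Haar measures on $T$ and on the root subgroups. Give unipotent groups the product measures, and normalize the measures on standard Levi subgroups so that $dg=\delta_P(z)^{-1}du\,dz\,d\bar u$ on $UL\ol U$. The constant term
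\begin{equation}\label{E:const}
f_P(z)=\delta_P(z)^{-1/2}\int_U\int_{\ol U}f(uz\bar u)\,d\bar u\,du
\end{equation}
identifies $r_{P\times\ol P}S(UL\ol U)$ with $S(L)$.

\begin{lemma}\label{L:reg}
Let $V,V'$ be of finite length. For $A\in\Hom_G(V',V)$ put $\lambda_A(f)=V(f)A$.
\begin{enumerate}
\item The map $A\mapsto\lambda_A$ is an isomorphism onto $\Hom_{G\times G}(S(G),V\otimes V'^\vee)$.
\item For $f\in S(UL\ol U)$, the image of $\lambda_A(f)$ in $r_PV\otimes(r_PV')^\vee$ is $\lambda_{r_P(A)}(f_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Frobenius reciprocity. In (2) we may take $A=1$ by naturality. By (1) applied to $L$, the image is $\lambda_{A'}(f_P)$ for some $A'\in\End_L(r_PV)$. Let $f$ be the characteristic function of a small compact open subgroup $K$ with an Iwahori factorization. Then $V(f)=\mathrm{vol}(K)\sum e_i\otimes e_i^*$ for dual bases of $V^K$ and $(V^\vee)^K$. A vector $\bar w\in(r_PV)^{K\cap L}$ has a canonical lift $w\in V^K$, and Casselman's pairing satisfies $\langle\bar w,\bar e_i^*\rangle=\langle w,e_i^*\rangle$, see \cite[\S4.2]{Ca}. Hence $\sum\bar e_i\otimes\bar e_i^*$ fixes $\bar w$. As $K$ is arbitrarily small, $A'=1$.
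\end{proof}

\sub
An \emph{embedding} of $G$ will be a non-empty $G\times G$-stable open subvariety $X$ of a compactification. We prove Theorems \ref{T:res} and \ref{T:tor} for all embeddings. The closure of $T$ in $X$ is a component of the fixed locus of the diagonal torus, and is therefore a smooth toric variety. Its fan $\Sigma$ is $W$-stable, and each cone is generated by part of a basis of $\Lambda$. We identify a ray with its primitive generator. For $\sigma\in\Sigma$ put $x_\sigma=\lim_{t\to0}y(t)$, where $y\in\Lambda$ is any point of the relative interior of $\sigma$, and let $Y_\sigma$ be the $G\times G$-orbit of $x_\sigma$. We use the following facts from \cite{AB,Ti}. A normal projective or affine equivariant embedding of a reductive group is determined by its fan, and $\sigma\mapsto Y_\sigma$ is a bijection from $\Sigma/W$ to the set of orbits.

Let $y_\sigma$ be the sum of the generators of $\sigma$. The stabilizer $W_\sigma$ of $\sigma$ is also that of $y_\sigma$, so it is generated by reflections. We call $\sigma$ \emph{dominant} if $y_\sigma$ is. Each $W$-orbit contains exactly one dominant cone. For $\sigma$ dominant let $P_\sigma=L_\sigma U_\sigma$ be the standard parabolic subgroup whose Levi subgroup is the centralizer of $y_\sigma$. We record two observations.

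If a root $\alpha$ takes both signs on $\sigma$, then $s_\alpha$ fixes an interior point of $\sigma$. Thus
\begin{equation}\label{E:wall}
\alpha\text{ takes both signs on }\sigma\ \Longrightarrow\ s_\alpha\in W_\sigma.
\end{equation}
In particular, for $\sigma$ dominant, the roots in $U_\sigma$ are non-negative on $\sigma$. Secondly, let $y$ be interior to $\sigma$ and $\langle\alpha,y\rangle>0$. For $u\in U_\alpha$ we have $y(t)uy(t)^{-1}\to1$ as $t\to0$, and similarly for $U_{-\alpha}$ with $y^{-1}$. Hence
\begin{equation}\label{E:fix}
U_{-\alpha}\,x_\sigma=\{x_\sigma\}=x_\sigma\,U_\alpha.
\end{equation}

A \emph{chain} is a sequence $\kappa=(\sigma_0<\dots<\sigma_k)$ of dominant cones, each a proper face of the next. We put $P_\kappa=\bigcap P_{\sigma_i}=L_\kappa U_\kappa$. The next lemma is a form of the local structure theorem.

\begin{lemma}\label{L:charts}
There are affine open subsets $X_\sigma\subset X$, indexed by the dominant cones, with the following properties. For a chain $\kappa$ put $X_\kappa=\bigcap X_{\sigma_i}$, and let $Z_\kappa$ be the closure of $L_\kappa$ in $X_\kappa$.
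\begin{enumerate}
\item $X_\kappa$ is stable under $P_\kappa\times\ol P_\kappa$, and $U_\kappa\times Z_\kappa\times\ol U_\kappa\to X_\kappa$ is an isomorphism.
\item $Z_\kappa$ is the smooth affine embedding of $L_\kappa$ whose fan consists of the faces of $\sigma_0$.
\item For $\tau$ dominant, $Y_\tau\cap Z_\kappa$ is the $L_\kappa\times L_\kappa$-orbit of $x_\tau$ if $\tau\le\sigma_0$, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By (1) and (3), $X_\sigma$ will lie in every stable open set containing $Y_\sigma$. So we may assume that $X$ is projective. Choose an ample linearized line bundle which is equivariantly trivial on $G$. Its sections are the matrix coefficients of the irreducible representations whose extreme weights lie in a $W$-stable polytope with normal fan $\Sigma$, see \cite{AB}. Let $\mu_\sigma$ be the barycenter of the face on which $y_\sigma$ is minimal. After replacing the bundle by a power, $\mu_\sigma$ is a weight. It is antidominant and has stabilizer $W_\sigma$. Let $f_\sigma$ be the diagonal matrix coefficient of the lowest weight vector of weight $\mu_\sigma$, and put $X_\sigma=\{f_\sigma\ne0\}$. This set is affine, and it meets the closure of $T$ in the affine toric variety of $\sigma$.

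The line spanned by $\prod f_{\sigma_i}$ has stabilizer $P_\kappa\times\ol P_\kappa$. By the local structure theorem \cite{BLV}, there is a closed $L_\kappa\times L_\kappa$-stable subvariety $Z\subset X_\kappa$ with $U_\kappa\times Z\times\ol U_\kappa\cong X_\kappa$. We have $X_\kappa\cap G=U_\kappa L_\kappa\ol U_\kappa$. The unique point of $Z$ in $U_\kappa\ol U_\kappa$ is fixed under conjugation by $T$, so it is $1$. Hence $Z\cap G=L_\kappa$, and $Z=Z_\kappa$ because $Z$ is irreducible. This proves (1) and (2).

The orbits of $Z_\kappa$ correspond to the faces of $\sigma_0$ which are dominant for $L_\kappa$. A simple root outside $L_\kappa$ lies in some $U_{\sigma_i}$, so it is non-negative on $\sigma_i\supset\sigma_0$. These faces are therefore dominant for $G$, and (3) follows.
\end{proof}

For the empty chain we put $L_\emptyset=G$ and $Z_\emptyset=X_\emptyset=X$. If $\kappa\subset\kappa'$, part (1) gives
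\begin{equation}\label{E:nested}
Z_\kappa\cap X_{\kappa'}\cong(U_{\kappa'}\cap L_\kappa)\times Z_{\kappa'}\times(\ol U_{\kappa'}\cap L_\kappa).
\end{equation}

\sub\label{S:bundles}
The components of $X\smallsetminus G$ are the divisors $D_v=\ol{Y_v}$, where $v$ is a dominant ray. By Lemma \ref{L:charts}(2), $Z_v=L_v\times^{\Gm}\mathbb{A}^1$. So a local equation $t_v$ of $D_v$ has a simple zero along $t\mapsto v(t)$. Let $c=(c_v)$ be a family of characters of $F^\times$, which we extend to all rays by $c_{wv}=c_v$. We define $S(X,c)$ as the space of functions on $G(F)$, with support relatively compact in $X(F)$, which near each point of $X(F)$ have the form
\[
\phi\cdot\prod_v\delta_B^{1/2}(v(t_v))\,c_v(t_v)^{-1},\qquad\phi\text{ locally constant on }X(F).
\]
These are the compactly supported sections of an equivariant line bundle, obtained by applying characters of $F^\times$ to the algebraic line bundles $\OO_X(D_v)$. A unipotent subgroup fixing a point therefore acts trivially on the fiber there. For $Y\subset X$ locally closed, $S(Y,c)$ denotes the compactly supported sections on $Y(F)$.

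We define $S(Z_\kappa,c)$ and $S(Y\cap Z_\kappa,c)$ in the same way for the group $L_\kappa$, that is, with $\delta_{B\cap L_\kappa}$ in place of $\delta_B$. Recall that $\delta_B=\delta_{P_\kappa}\delta_{B\cap L_\kappa}$, and that $\delta_{P_\kappa}$ is the absolute value of an algebraic character of $L_\kappa$. It follows from \eqref{E:nested} that the constant term \eqref{E:const} identifies the Jacquet module of the sections supported on $Z_\kappa\cap X_{\kappa'}$ with $S(Z_{\kappa'},c)$. The same is true on every $G\times G$-stable locally closed subset $Y$. We obtain embeddings
\[
j_{\kappa,\kappa'}\colon S(Y\cap Z_{\kappa'},c)\longrightarrow r\,S(Y\cap Z_\kappa,c)\qquad(\kappa\subset\kappa'),
\]
where $r$ is the Jacquet functor for $(P_{\kappa'}\cap L_\kappa)\times(\ol P_{\kappa'}\cap L_\kappa)$. They are transitive by Fubini's theorem, and they commute with extension by zero and with restriction in $Y$.

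\section{Resolutions}

In this section we prove Theorem \ref{T:res}, and show that the multiplicities are positive.

\sub
Put $r_\kappa=r_{P_\kappa\times\ol P_\kappa}$. For a representation $\Pi$ of $G\times G$ and a stable locally closed subset $Y$, let
\[
H_\kappa(Y,\Pi)=\Hom_{L_\kappa\times L_\kappa}(S(Y\cap Z_\kappa,c),r_\kappa\Pi).
\]
For $\kappa\subset\kappa'$ the formula $\lambda\mapsto r(\lambda)\circ j_{\kappa,\kappa'}$ defines transitive \emph{restriction maps} $H_\kappa(Y,\Pi)\to H_{\kappa'}(Y,\Pi)$.

\begin{lemma}\label{L:orbit}
Let $\kappa'$ be a chain with smallest member $\tau$, and let $\kappa=\kappa'\smallsetminus\{\tau\}$, which may be empty. Then $H_\kappa(Y_\tau,\Pi)\to H_{\kappa'}(Y_\tau,\Pi)$ is bijective.
\end{lemma}

\begin{proof}
Put $H=L_\kappa\times L_\kappa$ and $Q=(P_{\kappa'}\cap L_\kappa)\times(\ol P_{\kappa'}\cap L_\kappa)$. By Lemma \ref{L:charts}(3), $Y_\tau\cap Z_\kappa$ is the $H$-orbit of $x_\tau$, and $Y_\tau\cap Z_{\kappa'}$ is its orbit under the Levi subgroup of $Q$. The unipotent radical of $\ol Q$ lies in $\ol U_\tau\times U_\tau$. By \eqref{E:fix} it fixes $x_\tau$, hence every point of $Y_\tau\cap Z_{\kappa'}$, hence every section there. We get a map of homogeneous spaces
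\[
H\times^{\ol Q}(Y_\tau\cap Z_{\kappa'})\longrightarrow Y_\tau\cap Z_\kappa.
\]
By \eqref{E:nested} it is an open immersion above the open $Q$-orbit of $H/\ol Q$. It is therefore birational, and so an isomorphism. Since $(H/\ol Q)(F)=H(F)/\ol Q(F)$, we conclude that $S(Y_\tau\cap Z_\kappa,c)$ is induced from $\ol Q$, and that $j_{\kappa,\kappa'}$ is the embedding given by the open orbit. Now apply \eqref{E:adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:res}]
By \eqref{E:adj}, the functor $H_\kappa(Y,\cdot)$ is represented by
\[
C_\kappa(Y)=i_{\ol P_\kappa\times P_\kappa}S(Y\cap Z_\kappa,c).
\]
The restriction maps give transitive maps $C_{\kappa'}(Y)\to C_\kappa(Y)$. Let $C(Y)$ be the complex $\bigoplus_\kappa C_\kappa(Y)$, whose differential is the alternating sum of the maps deleting one member of a chain. We include the empty chain, which contributes $S(Y,c)$. We have to show that $C(X)$ is acyclic.

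If $Y'\subset Y$ is open and stable, then $0\to C(Y')\to C(Y)\to C(Y\smallsetminus Y')\to0$ is an exact sequence of complexes. It thus suffices to treat a single orbit $Y=Y_\tau$. By Lemma \ref{L:charts}(3), only chains all of whose members contain $\tau$ contribute. Those of which $\tau$ is not a member form a subcomplex. Deleting $\tau$ maps the remaining terms isomorphically onto this subcomplex, by Lemma \ref{L:orbit}. So $C(Y_\tau)$ is the cone of an isomorphism.
\end{proof}

Applying $\Hom(\cdot,\Pi)$, we obtain for every $\Pi$ an exact sequence
\begin{equation}\label{E:glue}
0\to\Hom_{G\times G}(S(X,c),\Pi)\to\bigoplus_\sigma H_\sigma(X,\Pi)\to\bigoplus_{\tau<\sigma}H_{(\tau,\sigma)}(X,\Pi),
\end{equation}
in which the last map is the difference of the two restrictions.

\sub
The following argument is an algebraic version of the analytic continuation of zeta integrals used in \cite{KR}.

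\begin{prop}\label{P:exist}
We have $m(X,c,\pi)\ge1$ for every irreducible $\pi$.
\end{prop}

\begin{proof}
Replace each $c_v$ by $c_v\nu^s$, and regard $S(X,c\nu^s)$ as a representation over $R=\C[q^{\pm s}]$. Let $N$ be the $R$-module of $G\times G$-coinvariants of $S(X,c\nu^s)\otimes\pi^\vee\otimes\pi$. Its fiber at $s=0$ is predual to our Hom-space. It suffices to show that $N$ is finitely generated and of rank one.

Filter by orbits. The open orbit contributes $R$, by Lemma \ref{L:reg}. For $\sigma\neq0$, Lemma \ref{L:orbit} shows that the homology of $Y_\sigma$ is the $L_\sigma\times L_\sigma$-homology of $S(Y_\sigma\cap Z_\sigma,c\nu^s)\otimes(r_{P_\sigma}\pi)^\vee\otimes r_{P_\sigma}\pi$. The first factor is a quotient of finitely many copies of $S(L_\sigma)\otimes R$, one for each orbit on $F$-points. So the coinvariants are finitely generated. The central element $y_\sigma(\varpi)$ acts on the first factor by a constant times a non-trivial power of $q^s$, while on $r_{P_\sigma}\pi$ it satisfies a polynomial equation over $\C$. So the homology is torsion in all degrees.
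\end{proof}

\section{Behavior along the toroidal boundary}

We call a cone \emph{toroidal} if it lies in a closed Weyl chamber. By \eqref{E:wall}, this means that $W_\sigma$ fixes $\sigma$ pointwise. The corresponding orbits form an open subset $X^{\mathrm{tor}}$ of $X$.

\sub\label{S:toroidal}
Let $\sigma$ be dominant and toroidal. Its faces are dominant, and its generators are central in $L_\sigma$. For a generator $v$ and a representation of $L_\sigma$, let $e_v$ be the projector onto the subspace on which $v(\OO^\times)$ acts by $c_v$. Put
\[
\ell_v=1-c_v(\varpi)^{-1}\,v(\varpi)\,e_v,\qquad \ell_\tau=\prod_{v\in\tau}\ell_v\quad(\tau\le\sigma).
\]
These are elements of the Bernstein center of $L_\sigma$. On an irreducible representation with central character $\omega$, the element $\ell_v$ acts by a scalar, which vanishes if and only if $\omega\circ v=c_v$.

\begin{proof}[Proof of Theorem \ref{T:tor}]
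Let $\tau\le\sigma$ be dominant, and let $Z$ be $Z_{(\tau,\sigma)}$ if $\tau<\sigma$ and $Z_\sigma$ if $\tau=\sigma$. By Lemma \ref{L:charts}(2), $Z=L_\sigma\times^{\Gm^d}\mathbb{A}^d$, where $\Gm^d$ is embedded by the generators of $\tau$. We claim that $\ell_\tau$, acting by left translations, is an isomorphism
\[
\ell_\tau\colon S(Z,c)\xrightarrow{\ \sim\ }S(L_\sigma).
\]
The bundle $L_\sigma\to L_\sigma/\Gm^d$ is locally trivial, so it is enough to treat $F^\times\subset F$. There the image of $e_v$ has the basis $c_v^{-1}1_{\varpi^k\OO}$, $k\in\ZZ$, and $\ell_v$ sends it to the basis $c_v^{-1}1_{\varpi^k\OO^\times}$ of $e_vS(F^\times)$. The kernel of $e_v$ lies in $S(F^\times)$, and $\ell_v$ is the identity on it. This proves the claim.

By Lemma \ref{L:reg}(1), the equivariant maps $S(Z,c)\to r_\sigma\pi\otimes(r_\sigma\pi')^\vee$ are thus the maps $\lambda_A\circ\ell_\tau$ with $A\in\Hom_{L_\sigma}(r_\sigma\pi',r_\sigma\pi)$. In these coordinates the restriction $H_\sigma\to H_{(\tau,\sigma)}$ multiplies $A_\sigma$ by $\prod_{v\in\sigma,\,v\notin\tau}\ell_v$. By Lemma \ref{L:reg}(2), the restriction $H_\tau\to H_{(\tau,\sigma)}$ sends $A_\tau$ to $r(A_\tau)$. The theorem now follows from \eqref{E:glue}, since the conditions for faces of codimension one imply the others.
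\end{proof}

\sub
Let $\chi$ be a character of $T$. We call a ray $v\in\Sigma$ \emph{resonant} if $\chi\circ v=c_v$, and a cone resonant if all its generators are. The resonant cones form a subfan of $\Sigma$, which contains the zero cone.

\begin{prop}\label{P:count}
Let $X$ be any embedding. Suppose that $\chi$ has trivial stabilizer in $W$ and that $\chi\circ\alpha^\vee\ne\nu^{\pm1}$ for all roots $\alpha$, so that $I(\chi)$ is irreducible \cite{Ro}. Then $m(X,c,I(\chi))$ is the number of maximal resonant cones.
\end{prop}

\begin{proof}
Put $\pi=I(\chi)$. We first show that neither number changes when $X$ is replaced by $X^{\mathrm{tor}}$.

Suppose that a reflection $s_\alpha$ exchanges two generators $v\ne v'$ of a cone. They are part of a basis, so $v-v'$ is primitive and equals $\pm\alpha^\vee$. If both were resonant, we would have $\chi\circ\alpha^\vee=1$ and $s_\alpha\chi=\chi$. Hence resonant cones are toroidal.

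Now let $\sigma$ be dominant and not toroidal. Some simple root $\alpha$ of $L_\sigma$ takes both signs on the interior of $\sigma$. By \eqref{E:fix}, the groups $U_{\pm\alpha}$ fix $x_\sigma$ on the left. As $x_\sigma$ commutes with $L_\sigma$, they fix all of $Y_\sigma\cap Z_\sigma=x_\sigma L_\sigma$, and so act trivially on $A=S(Y_\sigma\cap Z_\sigma,c)$. Therefore $\alpha^\vee(F^\times)$ acts by $\nu^{-1}$ on $r_{B\cap L_\sigma}A$. Consider the element of the Bernstein center of $L_\sigma$ which vanishes outside the principal series components, and on them is given by
\[
\chi'\longmapsto\prod_\gamma\big(\chi'(\gamma^\vee(\varpi))-q\big),
\]
where $\gamma$ runs over the roots of $L_\sigma$ with $\chi'\circ\gamma^\vee$ unramified. It kills $r_{B\cap L_\sigma}A$, hence $A$, and it is invertible on $r_{P_\sigma}\pi$. By Lemma \ref{L:orbit} and \eqref{E:adj}, $\Ext^i(S(Y_\sigma,c),\pi\otimes\pi^\vee)=0$ for all $i$.

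So let $X$ be toroidal. The Jacquet module $r_\sigma\pi$ is the direct sum of the principal series of $L_\sigma$ induced from $w\chi$, for $w\in W_\sigma\backslash W$. These are irreducible and pairwise non-isomorphic. Let $a(w^{-1}\sigma)$ be the scalar by which $A_\sigma$ acts on the summand indexed by $w$. A family $(A_\sigma)$ is then the same as a function $a$ on all of $\Sigma$, and the equations of Theorem \ref{T:tor} read
\[
l(v)\,a(\theta)=a(\theta\smallsetminus v)\qquad(\theta\in\Sigma,\ v\text{ a generator of }\theta).
\]
Here $l(v)$ is a scalar depending only on $\chi\circ v$ and $c_v$, which is zero exactly when $v$ is resonant. The equations with $v$ non-resonant say that $a(\theta)=a(\theta')\prod l(v)^{-1}$, where $\theta'$ is the largest resonant face of $\theta$ and the product is over the other generators. Given this, the remaining equations say that $a$ vanishes on the resonant cones which are not maximal.
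\end{proof}

\begin{rem}
The rays of the wonderful compactification of $\PGL_{2k}$ are the vectors $\sum_{i\in I}e_i$, for $I$ a proper non-empty subset of $\{1,\dots,2k\}$, and its cones are the chains of subsets. Let all $c_v$ be trivial, and take $\chi=(\chi_1,\chi_1^{-1},\dots,\chi_k,\chi_k^{-1})$ with the $\chi_i$ unitary and multiplicatively independent. The resonant sets are the unions of pairs $\{2i-1,2i\}$. Hence the tempered representation $I(\chi)$ has multiplicity $k!$.
\end{rem}

\section{Proof of Theorem \ref{T:class}}

\sub
Assume (1). We apply Proposition \ref{P:count} to unitary unramified characters, which we view as homomorphisms from $\Lambda$ to the unit circle. On the $W$-orbits of rays that are not under consideration we choose $c$ ramified, so that they contain no resonant ray. Fix a $W$-invariant inner product on $\Lambda\otimes\mathbb{R}$.

\begin{lemma}\label{L:pairs}
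Let $v\ne v'$ be rays of $\Sigma$.
\begin{enumerate}
\item If $v'\notin Wv$, no root is positive on $v$ and negative on $v'$.
\item If $v'\in Wv$, then $v'=s_\alpha v$ for a root $\alpha$ with $\langle\alpha,v\rangle\ZZ=\langle\alpha,\Lambda\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\chi$ injective on $\Lambda$, and put $c_v=\chi\circ v$ and $c_{v'}=\chi\circ v'$. The resonant rays are $v$ and $v'$. Since the multiplicity is one, they span a cone of $\Sigma$. If $\alpha$ had opposite signs on them, $s_\alpha$ would exchange them by \eqref{E:wall}.

(2) The two rays do not lie in a common closed chamber, so some root $\alpha$ has opposite signs on them. If they span a cone, then $v'=s_\alpha v$ by \eqref{E:wall}, and $\langle\alpha,v\rangle=\pm1$ because $v-v'$ is primitive.

Suppose that they do not span a cone, and put $d=v-v'$. The torsion of $\Lambda/\ZZ d$ is cyclic, so there is a $\chi$ with kernel $\ZZ d$. Put $c_v=\chi\circ v$. The resonant rays lie on the line $v+\mathbb{R}d$ and on a sphere, so they are $v$ and $v'$. If $\chi$ had trivial stabilizer, the multiplicity would be two. Hence $(w-1)\Lambda\subset\ZZ d$ for some $w\ne1$. Then $w$ is a reflection $s_\alpha$, and $d$ is proportional to $\alpha^\vee$. As $v$ and $v'$ have the same length, $v'=s_\alpha v$ and $d=\langle\alpha,v\rangle\alpha^\vee$. The inclusion $\langle\alpha,\Lambda\rangle\alpha^\vee\subset\ZZ d$ finishes the proof.
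\end{proof}

We reduce to simple groups. Write $\Lambda\otimes\mathbb{R}=\bigoplus E_i$ according to the simple factors of $G$. Apply (1) to a dominant $v$, an antidominant $v'$ and the highest root of the $i$-th factor. It shows that at most one orbit of rays has non-zero projection to $E_i$. By (2), applied to the dominant and the antidominant element of an orbit, each orbit lies in a single $E_i$. The generators of a maximal cone form a basis of $\Lambda$, so $\Lambda=\bigoplus(\Lambda\cap E_i)$, and $G$ is the direct product of its simple factors. Each cone is the product of its intersections with the $E_i$. As $\Sigma$ is complete, it is the product of complete fans in the $E_i$. We may therefore assume that $G$ is simple and that the rays form one orbit $Wv$, with $v$ dominant, which satisfies (2).

If the rank is one, then $G$ is $\Sp_2$ or $\SO_3$ and there is only one complete fan. Let the rank be at least two. No element $y\in Wv$ is positive on two distinct simple roots $\alpha$ and $\beta$. Otherwise $s_\alpha y-s_\beta y$ would be a combination of $\alpha^\vee$ and $\beta^\vee$ with coefficients of opposite signs, which is not proportional to a coroot. Hence $v$ is positive on exactly one simple root $\alpha_1$. If $\alpha_1,\dots,\alpha_k$ is a path in the Dynkin diagram, then $s_{\alpha_k}\cdots s_{\alpha_1}v=v-\sum b_j\alpha_j^\vee$ with all $b_j>0$. This element is positive on each neighbor of $\alpha_k$ which is not on the path. So $\alpha_1$ is an end node and the diagram has no branch point.

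By (2) we also have
\[
|Wv|\le1+\#\{\alpha>0:\langle\alpha,v\rangle\ne0\}.
\]
This excludes $F_4$, where it reads $24\le16$. It excludes the last node of $B_n$ and $C_n$ for $n\ge3$, where it reads $2^n\le1+n(n+1)/2$. In type $G_2$ we have $v=\alpha^\vee$ for a root $\alpha$ with $\langle\alpha,\Lambda\rangle=\ZZ$, and (2) fails for $v'=-v$.

Two cases remain. In type $A_{n-1}$ there are $n$ rays with sum zero, and the cones must be spanned by all proper subsets of them. Since maximal cones give bases, $\Lambda=\ZZ^n/\ZZ(1,\dots,1)$. Thus $G=\PGL_n$, and $\Sigma$ is the fan of $\PP(\Mat_n)$. In type $B_n$ or $C_n$ the rays are $\pm e_1,\dots,\pm e_n$, and the maximal cones must be the orthants. Then $\Lambda=\ZZ^n$, so $G$ is $\SO_{2n+1}$ or $\Sp_{2n}$, and $\Sigma$ is the fan of $\OG_n$ or $\LG_n$. Since $X$ is determined by $\Sigma$, we have proved (2).

\begin{rem}
The orthogonal Grassmannian of $\SO_{2n}$ is not on the list. For $c=1$ and $\chi=(\chi_1,\dots,\chi_{n-1},1)$ with the $\chi_i$ in general position, the resonant rays are $\pm e_n$ and the multiplicity is two. This agrees with Theorem \ref{T:Dr}, which concerns the full orthogonal group, because $I(\chi)$ has two extensions to that group.
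\end{rem}

\sub
Assume (2). The space of sections on a product is the tensor product of the spaces of sections, so we may consider one factor at a time.

On $\LG_n$ and $\OG_n$ the boundary is cut out by the determinant of the projection from the tautological bundle to $V$. This section vanishes to order one along the cocharacter $e_1$. So the spaces $S(X,c)$ are exactly the restrictions to $X$ of the $I(\chi,s)$, and for $\LG_n$ assertion (1) is Theorem \ref{T:Dr}. In the odd orthogonal case $G(V)=\SO_{2n+1}\times\{\pm1\}$, and the element $(-1,1)$ exchanges the two components of the Grassmannian. Hence $I(\chi,s)$ is induced from $S(X,c)$ along a subgroup of index two, and (1) follows from Theorem \ref{T:Dr} by Frobenius reciprocity.

For $X=\PP(\Mat_n)$ put $\xi=(c\nu^{(1-n)/2})\circ\det$. Then $S(X,c)$ is the space of coinvariants of $\xi^{-1}S(\Mat_n\smallsetminus0)$ under the center. Hence, with $\pi_1=\xi^{-1}\pi$,
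\[
m(X,c,\pi)=\dim\Hom_{\GL_n\times\GL_n}(S(\Mat_n\smallsetminus0),\pi_1\otimes\pi_1^\vee).
\]
If $\pi_1$ is not trivial, the K\"unneth formula gives $\Ext^i(\C,\pi_1\otimes\pi_1^\vee)=0$ for $i=0,1$. We may then replace $\Mat_n\smallsetminus0$ by $\Mat_n$ and apply Theorem \ref{T:Mi}. If $\pi_1$ is trivial, the dimension is at most one, because the matrices of a fixed rank $0<r<n$ carry no invariant measure. It is at least one by Proposition \ref{P:exist}. This proves Theorem \ref{T:class}.\qed

\section{Proof of Theorem \ref{T:G2}}

\sub
Let $G=G_2$ and let $X$ be the double Cayley Grassmannian. It is smooth and has three orbits \cite{Ru,Ma}. So its rays are the six short or the six long coroots, and only the former generate $\Lambda$. Number them cyclically as $v_1,\dots,v_6$, with $v_1$ and $v_1+v_2$ dominant. The non-zero dominant cones are $v_1$ and $\sigma=\langle v_1,v_2\rangle$. We write $P=P_{v_1}$, $M=L_{v_1}$, $Q=P_\sigma$ and $L=L_\sigma$. Both Levi subgroups are isomorphic to $\GL_2$. The group $M$ has center $v_1(\Gm)$ and coroot $v_2-v_6$. The group $L$ has coroot $v_1-v_2$, and $Z_\sigma=\Mat_2$.

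For a character $\chi$ of $T$ put $a_i=\chi\circ v_i$, so that $a_{i-1}a_{i+1}=a_i$ and $a_{i+3}=a_i^{-1}$. We write $\chi=(a_1,a_2)$, and call $(a_1,\dots,a_6)$ its \emph{hexagon}. The stabilizer $W_\chi$ is the symmetry group of the hexagon. The \emph{weights} of a representation of $G$, $M$ or $L$ are the constituents of its Jacquet module to $T$. Those of $I(\chi)$ are the twelve pairs $(a_i,a_{i\pm1})$. If $\rho$ is a representation of $M$, respectively $L$, with the single weight $(a_1,a_2)$, the Geometric Lemma gives the weights
\begin{align}
i_P\rho&:\quad(a_1,a_2),\ (a_2,a_1),\ (a_2,a_3),\ (a_3,a_2),\ (a_3,a_4),\ (a_4,a_3),\label{E:wP}\\
i_Q\rho&:\quad(a_1,a_2),\ (a_1,a_6),\ (a_6,a_1),\ (a_6,a_5),\ (a_5,a_6),\ (a_5,a_4).\label{E:wQ}
\end{align}

Let $\chi$ be a weight of an irreducible representation $\pi$, and let $E\subset r_B\pi$ be its generalized eigenspace. For $y\in\Lambda$ let $N(y)$ be the logarithm of the unipotent operator $\chi(y(\varpi))^{-1}y(\varpi)$ on $E$. This makes $E$ a module over $\mathrm{Sym}(\Lambda\otimes\C)$. The completion of the Bernstein center at $\chi$ is the ring of $W_\chi$-invariant power series, and it acts on $\pi$ by scalars. So the $W_\chi$-invariants of positive degree act on $E$ by zero.

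\begin{lemma}\label{L:nilp}
\begin{enumerate}
\item If $W_\chi=\{1,s\}$ for a reflection $s$, and $sy\ne y$, then the kernel of $N(y)$ on $E$ is one-dimensional.
\item Suppose that $\pi=I(\chi)$ and that $W_\chi$ is a reflection group of order $2n$ with $n\ge2$. Then $N(y)^{n-1}\ne0$ for all $y\in\Lambda\smallsetminus0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight $\chi$ occurs twice in $I(\chi)$, so $\dim E\le2$. Suppose that $\dim E=2$ and $N(y)=0$. As $N$ also vanishes on the line fixed by $s$, the torus acts on $E$ by $\chi$. Frobenius reciprocity embeds $\pi\oplus\pi$ in $I(\chi)$, which then has the weight $\chi$ four times.

(2) We have $\Hom_T(E,\chi)=\End_G(\pi)=\C$, so $E$ is cyclic. Its dimension $|W_\chi|$ is that of the coinvariant algebra, over which it is therefore free. That algebra is defined by a definite quadratic form and a relation of degree $n$, and $y^{n-1}$ is not a multiple of the quadratic form.
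\end{proof}

Suppose that $c$ has order two, and let $a$ be a unitary character of infinite order. The character $\chi=(c,a)$ has the hexagon $(c,a,ac,c,a^{-1},a^{-1}c)$, which has no symmetry. The resonant rays are $v_1$ and $v_4$, so $m(X,c,I(\chi))=2$ by Proposition \ref{P:count}.

From now on $c$ is not of order two, and $\pi$ is irreducible. Let $H$, $H'$ and $H''$ be the spaces of equivariant maps to $\pi\otimes\pi^\vee$ from $S(X,c)$, $S(X^{\mathrm{tor}},c)$ and $S(Y_\sigma,c)$. They form an exact sequence
\[
0\to H''\to H\to H'.
\]
By Proposition \ref{P:exist}, the theorem follows from Propositions \ref{P:open} and \ref{P:closed} below.

\sub
Put $\ell=\ell_{v_1}$, and let $D$ be its generalized kernel on $r_P\pi$. By Theorem \ref{T:tor},
\[
H'=\{(A_0,A_1)\in\C\times\End_M(r_P\pi):\ \ell A_1=A_0\}.
\]
If $D=0$, then $A_0$ determines $A_1$. If $D\ne0$, then $A_0=0$ and $H'=\Hom_M(D/\ell D,\ker\ell)$.

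\begin{prop}\label{P:open}
We have $\dim H'\le1$.
\end{prop}

\begin{proof}
We may assume that $D$ has length at least two.

Suppose first that $\pi$ has cuspidal support $(M,\rho)$. Then $\pi=i_P\rho$, and $D=r_P\pi$ has the constituents $\rho$ and $\rho^\vee$. Both have central character $c$. Hence $c=1$ and $\rho^\vee\cong\rho$. Since $\Hom_M(D,\rho)=\End_G(\pi)=\C$, the extension $D$ does not split. As $\rho$ is cuspidal, the center does not act on $D$ by a character, so $\ell D\ne0$. Thus $D/\ell D$ and $\ker\ell$ are irreducible.

Otherwise $\pi$ is a constituent of some $I(\chi)$ with $a_1=c$. Let $n$ be the number of indices $i$ with $a_i=c$, and let $I_M$ be the principal series of $M$ with weights $(c,a_2)$ and $(c,a_6)$. If $n\ge2$, then up to the reflection fixing $v_1$ the hexagon is one of
\[
(c,c,1,c^{-1},c^{-1},1),\qquad(c,c^2,c,c^{-1},c^{-2},c^{-1}),\qquad(1,a,a,1,a^{-1},a^{-1}),
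\]
the last one with $c=1$. In each case $W_\chi$ permutes the $n$ indices transitively. So $[D]\le n[I_M]$ in the Grothendieck group, with equality if $\pi=I(\chi)$.

\textbf{Case 1: $n\ge2$ and $a_2=a_6$.}
Then $\chi=(c,c^2)$ with $c^3=1$, or $\chi=(1,a)$ with $a^2=1$. This character is unitary. Its stabilizer has order $2n$ and is generated by reflections $s_\gamma$ with $\chi\circ\gamma^\vee=1$. So its $R$-group is trivial, and $\pi=I(\chi)$ by \cite{Ke}. The representation $I_M$ is irreducible, and $D$ has length $n$. By Lemma \ref{L:nilp}(2), $\ell^{n-1}\ne0$ on $D$. Hence $D/\ell D$ and $\ker\ell$ are irreducible.

\textbf{Case 2: $n=1$ or $a_2\ne a_6$.}
If $n\ge2$, the list shows that $n=2$ and that $W_\chi$ is generated by one reflection, which moves $v_1$. By Lemma \ref{L:nilp}(1), each weight then occurs at most once in $\ker\ell$ and in $D/\ell D$. So for both values of $n$, these two representations are multiplicity free and their constituents are among those of $I_M$. If $D/\ell D$ has a unique irreducible quotient, it follows that $\dim H'\le1$.

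The only other possibility is $D/\ell D=\rho_1\oplus\rho_2$, where $\rho_1$ and $\rho_2$ have the single weights $(c,a_2)\ne(c,a_6)$. Then $\pi$ embeds in $i_P\rho_1$, so $(c,a_6)$ occurs in \eqref{E:wP}. It is not the first entry. It is not the last entry either, since $a_4=c$ forces $c=1$ and $a_3=a_2$. Hence $c\in\{a_2,a_3\}$. In the same way $\rho_2$ gives $c\in\{a_5,a_6\}$. This contradicts $n\le2$.
\end{proof}

\sub
It remains to deal with the closed orbit.

\begin{prop}\label{P:closed}
We have $\dim H''\le1$. If $H''\ne0$, the map $H\to H'$ is zero.
\end{prop}

\begin{proof}
Let $\xi=(c\nu^{-1/2})\circ\det$, a character of $L$ with weight $\chi_0=(c\nu^{-1},c)$. We have $S(Z_\sigma,c)=\xi^{-1}S(\Mat_2)$, and the fiber at the origin is $\xi\otimes\xi^{-1}$. By Lemma \ref{L:orbit},
\[
H''=\Hom_L(\xi,r_Q\pi)\otimes\Hom_L(r_Q\pi,\xi).
\]
By \eqref{E:wQ}, the weights of $i_Q\xi$, and so of $i_{\ol Q}\xi$, are
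\begin{equation}\label{E:wxi}
(c\nu^{-1},c),\ (c\nu^{-1},\nu^{-1}),\ (\nu^{-1},c\nu^{-1}),\ (\nu^{-1},c^{-1}),\ (c^{-1},\nu^{-1}),\ (c^{-1},c^{-1}\nu).
\end{equation}
The weight $\chi_0$ occurs twice if $c=\nu^{-1}$, $c=1$ or $c^2=\nu$, and once otherwise. Suppose that one of the two factors of $H''$ has dimension $k$. Then $\chi_0$ occurs at least $k$ times in $\pi$, and $\pi$ occurs at least $k$ times in $i_Q\xi$ or $i_{\ol Q}\xi$. So $k^2\le2$, which proves the first assertion.

Assume $H''\ne0$, so that $\pi$ is a constituent of $i_Q\xi$ having the weight $\chi_0$. Let $\lambda\in H$ have image $(A_0,A_1)$ in $H'$. Let $V$ be the direct summand of $r_Q\pi$ with the cuspidal support of $\xi$. Its constituents are $\xi$ and possibly the twisted Steinberg representation $\St$, whose weight is $(c,c\nu^{-1})$. Restricting $\lambda$ to the chart of $\sigma$ and projecting, we get an equivariant map
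\[
\mu\colon\xi^{-1}S(\Mat_2)\longrightarrow V\otimes V^\vee.
\]
By Lemma \ref{L:reg}(2), $\mu(f)=A_0V(f)$ for $f\in S(L)$.

Let $K=\GL_2(\OO)$, and let $V_0\neq0$ be the subspace of $V$ on which $K$ acts by $\xi$. Its dimension is the multiplicity of $\xi$ in $V$. Put $\varphi=\xi^{-1}1_{\Mat_2(\OO)}$, so that $\mu(\varphi)\in\End(V_0)$. Let $\mathfrak{z}$ be the element of the Bernstein center of $L$ which is supported on the component of $\xi$ and is given there by
\[
(a_1,a_2)\longmapsto\big(1-(a_1c^{-1})(\varpi)\big)\big(1-(a_2c^{-1})(\varpi)\big).
\]
The identity of Hecke and Tamagawa \cite{Ta} for the generating series of $\Mat_2(\OO)$ says that $\mathfrak{z}\varphi=\xi^{-1}1_K$. Hence $\mathfrak{z}\,\mu(\varphi)=\mathrm{vol}(K)A_0$ on $V_0$. But $\mathfrak{z}$ is nilpotent on $V$. We conclude that
\begin{equation}\label{E:A0}
A_0=0,\qquad\mathfrak{z}\,\mu(\varphi)=0.
\end{equation}
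If $D=0$, this finishes the proof.

Let $D\ne0$. Then $c$ is a first coordinate in \eqref{E:wxi}, so $c=\nu^{-1}$ or $c=1$. Writing $j$ for $\nu^j$, the weights are as follows.
\[
\begin{array}{c|c|l}
c=\nu^{-1}&i_Q\xi&(-2,-1),\ (-2,-1),\ (-1,-2),\ (-1,1),\ (1,-1),\ (1,2)\\
&i_Q\St&(-1,-2),\ (-1,1),\ (1,-1),\ (1,2),\ (2,1),\ (2,1)\\\hline
c=1&i_Q\xi&(-1,0),\ (-1,-1),\ (-1,-1),\ (-1,0),\ (0,-1),\ (0,1)\\
&i_Q\St&(0,-1),\ (0,1),\ (1,0),\ (1,1),\ (1,1),\ (1,0)
\end{array}
\]
In both cases $D$ is the irreducible principal series of $M$ with weights $(c,c\nu^{-1})$ and $(c,\nu)$. So $\St$ occurs exactly once in $V$. As $\chi_0$ is not a weight of $i_Q\St$, the representation $\pi$ occurs neither in $i_Q\St$ nor in $i_{\ol Q}\St$. Hence $\St$ is neither a quotient nor a subrepresentation of $V$. This forces $\xi$ to occur twice, so $\dim V_0=2$.

The hexagon of $\chi_0$ is $(-2,-1,1,2,1,-1)$ or $(-1,0,1,1,0,-1)$. Its only non-trivial symmetry is a reflection which moves $v_2$. By Lemma \ref{L:nilp}(1), $\mathfrak{z}V\ne0$. This subrepresentation contains $\xi$, so $\mathfrak{z}$ is non-zero on $V_0$, and its kernel there is a line. By \eqref{E:A0}, this line contains the image of $\mu(\varphi)$. Let $z$ be the action of the scalar matrix $\varpi$, divided by its value under $\xi$. Then $1-z$ is nilpotent on $V_0$ and preserves the line, so it kills the line. We obtain $\mu(\psi)=0$, where
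\[
\psi=(1-z)\varphi=\xi^{-1}1_{\Mat_2(\OO)\smallsetminus\varpi\Mat_2(\OO)}.
\]
The $K\times K$-orbit of a matrix of rank one is determined by the minimal valuation of its entries. So modulo $S(L)$, the vectors of $\xi^{-1}S(\Mat_2\smallsetminus0)$ on which $K\times K$ acts by $\xi\otimes\xi^{-1}$ are spanned by the $z^k\psi$, $k\in\ZZ$. The map $\mu$ kills these functions, and it kills $S(L)$ by \eqref{E:A0}. On the other hand, every non-zero subrepresentation of $V\otimes V^\vee$ contains $\xi\otimes\xi^{-1}$. Hence $\mu$ vanishes on $\xi^{-1}S(\Mat_2\smallsetminus0)$.

Finally, we compute the restriction of $\lambda$ to the chain $(v_1,\sigma)$ in two ways. Coming from $v_1$, it is given by $r(A_1)\in\End_T(r_B\pi)$, as in the proof of Theorem \ref{T:tor}. Coming from $\sigma$, it only involves sections supported on $Z_\sigma\cap X_{v_1}\subset\Mat_2\smallsetminus0$. So $r(A_1)$ vanishes on the weights of $V$, and in particular on the weight $(c,c\nu^{-1})$ of $D$. Since $D$ is irreducible, $A_1=0$.
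\end{proof}

This completes the proof of Theorem \ref{T:G2}.

\end{document}
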